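# Makespan-optimal Scheduling over Uniform Processors: Threshold Policies for Four Processors and for Two Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonpreemptive scheduling of identical jobs on $m$ processors of different speeds. Processing times are exponential, and the goal is to minimize the expected makespan. In 1987, Coffman, Flatto, Garey and Weber proved that a threshold policy is optimal for $m\le 3$ and conjectured the same for $m>3$. We prove the conjecture for four processors with arbitrary speeds. More generally, we prove it for every $m$ when at most three processors are slower than the fastest, or when all but one of the slower processors have the lowest speed. This includes every system with two speeds. The value function of the underlying Markov decision process (MDP) is not submodular on the whole state space. We show instead that the marginal cost of a job is monotone in a partial order on the sets of busy processors. The conjecture remains open for five or more processors with unrestricted speeds.

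**Index Terms.** Stochastic scheduling, uniform processors, makespan, threshold policies.

## 1 Introduction

A batch of tasks is finished only when its last task is finished. If the tasks run on processors of different speeds and cannot be moved once started, it may pay to leave a slow processor idle. A slow processor helps while the backlog is long, but near the end its job is likely to be the one that delays the batch.

This suggests a *threshold policy*: give a job to the fastest idle processor exactly when the number of waiting jobs is at least some threshold, which may depend on which processors are busy. For exponential processing times, Coffman, Flatto, Garey and Weber [1] showed that such a policy minimizes the expected makespan on two or three processors. They conjectured that this holds for any number of processors. We know of no proof for any $m>3$.

The difficulty is that the makespan couples all the jobs. A job running on a slow processor changes the value of every later decision about the faster ones, and it does so again when it finishes.

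Our contributions are as follows.

- We settle the first open case of the conjecture: a threshold policy is optimal for four processors with arbitrary speeds. The result still holds if any number of copies of the fastest processor are added.
- We prove the conjecture for any number of processors with two speeds, and for any number of processors with three speeds if only one has the middle speed.
- We identify the property behind these results. For a fixed number of unfinished jobs, the cost of one more job does not increase when jobs are moved to slower processors. The proof needs a submodularity inequality that is false in general. We establish it on the part of the state space where it is needed.

We do not prove the conjecture for all $m$ and all speeds. Section 6 explains where the argument stops.

## 2 Related Works

The closest work is [1]. Besides treating $m\le3$, it gives for every $m$ a bound on the problem size that allows an optimal rule to be built from the Bellman equations. If the objective is the total flow time instead of the makespan, an explicit threshold rule is optimal for every $m$ [2]. Its thresholds do not depend on the states of the slower processors. For the makespan they do (Section 5).

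With Poisson arrivals and a holding cost, the model becomes the slow-server problem. Threshold optimality for two servers is due to Lin and Kumar [3], and Koole [4] reproved it by value iteration. Weber [5] discussed the conjecture for more servers, and we use the term *threshold* in his sense. Later arguments for the general case were found to be incomplete [6]. Recently, Wang et al. [7] solved the case of one fast and two identical slow servers.

The proofs in [4], [7] propagate inequalities through the dynamic programming recursion, as we do. Their inequalities include supermodularity in the numbers of jobs at the fast and slow servers. For the makespan this fails even when no job is waiting, because the maximum is a submodular function [8]. Submodularity fails as well (Section 5). Proving a lattice inequality on only part of the state space, and treating the rest through the optimal action there, is a device used by Pan et al. [9] in a channel scheduling problem. We use it in Lemma 4.

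## 3 System Model and Problem Formulation

### 3.1 System Model

There are $m=r+s$ processors. Of these, $r\ge1$ are *fast* and have rate $\mu_0$. The others are *slow*. They form the set $L=\{1,\dots,s\}$ and have rates
$$\mu_0\ge\mu_1\ge\dots\ge\mu_s>0 .$$
Every system has this form, with $r$ the number of processors of the highest speed. We assume $s\ge1$, and we write $\mu_i$ for the rate of any processor $i$, fast or slow.

Finitely many jobs are present at time $0$, and none arrive later. A job assigned to processor $i$ stays there for an exponential time of rate $\mu_i$, independently of everything else. At time $0$ and at each completion, the scheduler may assign waiting jobs to idle processors. It may not leave all processors idle while a job waits.

For a set $S$ of processors, let $\mu(S)=\sum_{i\in S}\mu_i$. We write $S+j$ for $S\cup\{j\}$ when $j\notin S$, and $S-i$ for $S\setminus\{i\}$.

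### 3.2 Problem Formulation

We minimize the expected *makespan*, the time at which the last job finishes, over all nonanticipative policies. This is the following MDP.

- **State:** $(n,S)$, where $n$ is the number of waiting jobs and $S$ is the set of busy processors.
- **Action:** assign one job to some $j\notin S$ (if $n\ge1$), or wait for the next completion (if $S\neq\emptyset$).
- **Cost:** the elapsed time.
- **Transition:** an assignment leads at once to $(n-1,S+j)$. Waiting takes mean time $1/\mu(S)$ and leads to $(n,S-i)$ with probability $\mu_i/\mu(S)$.

Every transition lowers $2n+|S|$ by one. So the optimal expected makespan is determined by $V(0,\emptyset)=0$ and
$$
V(n,S)=\min\Big\{\frac{1+\sum_{i\in S}\mu_iV(n,S-i)}{\mu(S)},\ \min_{j\notin S}V(n-1,S+j)\Big\},\tag{1}
$$
with unavailable actions omitted. Any policy that attains the minimum is optimal. In particular,
$$
\sum_{i\in S}\mu_i\,[V(n,S)-V(n,S-i)]\le1,\tag{2}
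$$
with equality whenever waiting is optimal.

Allowing assignments between completions would not help. By (1) and (2), elapsed time plus $V$ of the current state is a submartingale under any such policy.

## 4 Main Results

### 4.1 Optimality of Threshold-type Policies

We begin with monotonicity properties of a familiar kind, which hold for all rates.

**Lemma 1.** *Let $h,j\notin S$.*

*(a) $V(n,S)\le V(n,S+j)$.*

*(b) If $\mu_h\ge\mu_j$, then $V(n,S+h)\le V(n,S+j)$.*

*(c) If $n\ge1$ and $\mu_h=\mu_0$, then $V(n,S)=V(n-1,S+h)$.*

*Proof.* See Appendix A. ∎

By Lemma 1, we may keep the fast processors busy whenever a job waits, and we need only consider assignments to the fastest idle processor. For $R\subsetneq L$, let $k(R)=\min(L\setminus R)$.

**Definition 1.** A policy is of *threshold type* if there are integers $\lambda(R)\ge1$, for $R\subsetneq L$, such that it acts as follows.

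1. If a fast processor is idle and a job waits, it assigns a job to that processor.
2. If all fast processors are busy and $R\ne L$ is the set of busy slow processors, it assigns a job to $k(R)$ when $n\ge\lambda(R)$, and waits otherwise.

The rule is applied again after each assignment.

**Theorem 1.** *A threshold-type policy minimizes the expected makespan from every initial state if either*

*(A) $s\le3$, or*

*(B) $\mu_2=\mu_3=\dots=\mu_s$.*

*Proof.* See Section 7.3. ∎

**Corollary 1.** *The conjecture of [1] holds for $m=4$ with arbitrary rates. For every $m$, it holds if there are two distinct rates, or if there are three and only one processor has the middle rate.*

#### 4.1.1 Insights Behind the Conditions

Fix the set $R$ of busy slow processors, and consider the increase in the optimal makespan caused by one more job. We show that this marginal cost does not increase when a job is moved to a slower processor, with the total number of jobs unchanged. Intuitively, a slow job is likely to finish last, and it then hides the delay that the extra job causes. It follows that the loss from using processor $k(R)$ shrinks as the number of jobs grows. Once that loss is zero, it stays zero.

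Under (B), this monotonicity reproduces itself through the Bellman recursion. With three slow processors of distinct speeds, two comparisons need more. One of them requires submodularity in the set of busy processors, which can fail. We prove it in the states where the fastest slow processor is declined. In the other states, the optimal assignment reduces the comparison to an easier one.

### 4.2 Optimal Scheduling Policy

Let $N$ be the number of unfinished jobs, and let $R\subseteq L$ with $|R|\le N$. Let $W_N(R)$ be the value of $V$ when the busy slow processors are those in $R$ and $\min\{r,N-|R|\}$ fast processors are busy. The number of waiting jobs is then $(N-|R|-r)^+$.

We call $(N,R)$ **active** if
$$
|R|<N-r,\qquad R\neq L,\qquad W_N(R)=W_N(R+k(R)),
$$
and **passive** otherwise. By Lemma 1(b), a state is active exactly when some assignment is optimal there.

Let $\Lambda=r\mu_0+\mu(L)$. A finite bound of the following kind was first given in [1]. We include a short proof to keep the paper self-contained.

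**Theorem 2.** *For any rates, there is a least $N^*\ge m$ with $W_{N^*}(\emptyset)=W_{N^*}(L)$, and*
$$N^*\le m+\lceil m\Lambda^2/\mu_s^2\rceil .$$
*For $N\ge N^*$, every state $(N,R)$ with $R\ne L$ is active, and $W_N(\emptyset)=W_{N^*}(\emptyset)+(N-N^*)/\Lambda$.*

*Proof.* See Section 7.3. ∎

Under (A) or (B), optimal thresholds are given by
$$
\lambda(R)=\min\{N:(N,R)\text{ is active}\}-|R|-r. \tag{3}
$$
To find them, evaluate (1) for $N=0,1,\dots,N^*$. Each value of $N$ involves at most eight sets $R$ under (A). Under (B) it involves $2s$ sets up to symmetry.

## 5 Numerical Results

Both examples have four processors, with $r=1$, and can be checked by hand.

**Dependence on slower processors.** Let $(\mu_0,\mu_1,\mu_2,\mu_3)=(3,2,\varepsilon,\varepsilon)$. Suppose that the fast processor is busy, processor 1 is idle, $y$ of processors 2 and 3 are busy, and one job waits. This job adds $u_y$ to the expected makespan if it is assigned to processor 1 now, and $w_y$ if we wait for the next completion. Then
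$$
u_y=\int_0^\infty(1-e^{-3t})(1-e^{-\varepsilon t})^ye^{-2t}\,dt,
$$
$$
(3+y\varepsilon)\,w_y=3\int_0^\infty(1-e^{-\varepsilon t})^ye^{-3t}\,dt+y\varepsilon\min\{u_{y-1},w_{y-1}\},
$$
where the last term is absent for $y=0$. As $\varepsilon\to0$, we obtain:

| $y$ | $\lim u_y/\varepsilon^y$ | $\lim w_y/\varepsilon^y$ | Optimal action |
|---|---|---|---|
| 0 | $3/10$ | $1/3$ | assign |
| 1 | $21/100$ | $19/90$ | assign |
| 2 | $117/500$ | $289/1350$ | wait |

For small $\varepsilon$, the threshold for processor 1 is therefore $1$ unless both slower processors are busy, in which case it is larger.

**Failure of submodularity.** Let the rates be $(1,1,1,\varepsilon)$ with $\varepsilon\le1/6$. With at most five unfinished jobs, it is never optimal to start a job on processor 3. By Lemma 1(c), the other three processors are used whenever possible.

Let $T_j$ be the makespan of $j$ jobs on three unit-rate processors. For $3\in R$ and $N\in\{4,5,6\}$, we have $W_N(R)=f(N-1)$, where
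$$f(j)=\mathbb E\big[T_j+e^{-\varepsilon T_j}/\varepsilon\big].$$
For $j\ge3$, $T_{j+1}$ is distributed as $T_j$ plus an independent exponential variable of rate 3. Since $t+e^{-\varepsilon t}/\varepsilon$ is strictly convex, $f(5)+f(3)>2f(4)$. That is,
$$
W_6(\{1,2,3\})+W_4(\{3\})>W_5(\{1,3\})+W_5(\{2,3\}).
$$
All four states have two waiting jobs, so $V(2,\cdot)$ is not submodular.

## 6 Conclusion

We have proved the threshold conjecture of [1] for four processors, and for two families of systems with any number of processors.

With four slow processors of distinct speeds, the induction meets new cases. For example, we would have to compare a state that starts two jobs with a neighboring state that starts none. We have not been able to handle these cases, and the general conjecture for $m\ge5$ remains open. It would follow from Proposition 1 below, if that proposition holds for all rates.

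## 7 Appendices: Proofs of Main Results

Section 7.1 sets up the reduced recursion. Section 7.2 proves the monotonicity of the marginal cost. Section 7.3 deduces Theorems 1 and 2.

### 7.1 Preliminaries

Let $M=r\mu_0$ and $\sigma(R)=M+\mu(R)$. Inside function arguments and states we drop braces, so that $W_N(13)$ means $W_N(\{1,3\})$.

For $|R|\le N-r$, all fast processors are busy. By Lemma 1(c), the value of waiting is then
$$
Q_N(R)=\frac{1+MW_{N-1}(R)+\sum_{i\in R}\mu_iW_{N-1}(R-i)}{\sigma(R)}.\tag{4}
$$
Thus $W_N(R)\le Q_N(R)$, with equality if $(N,R)$ is passive.

For $|R|\ge N-r$, no job waits. With $G_i(t)=1-e^{-\mu_it}$ and $G_R=\prod_{i\in R}G_i$, we have
$$
W_N(R)=\int_0^\infty\big(1-G_0^{\,N-|R|}G_R\big)\,dt.\tag{5}
$$
Note that $1\ge G_0\ge G_1\ge\dots\ge G_s\ge0$.

**Definition 2.** Write $B\preceq A$ if $A$ can be reached from $B$ by zero or more *elementary moves* of two kinds:

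- an *insertion* adds processor 1 to a set that does not contain it;
- a *shift* replaces a member $h$ of the set by $h+1\in L$, provided $h+1$ is not a member.

We have $R+h\preceq R+j$ whenever $h<j$. To see this, shift the largest member below $j$ up to $j$, and repeat with the vacated position until $h$ is vacated. The same procedure, finished by an insertion and shifts, gives $R\preceq R+j$. Moreover,
$$
B\preceq A,\quad |A|\le N\quad\Longrightarrow\quad W_N(B)\le W_N(A).\tag{6}
$$
For a shift, this is Lemma 1(b). For an insertion, it follows from (1) if a job is waiting, and from (5) otherwise.

For $|R|<N$, define the marginal cost
$$a_N(R)=W_N(R)-W_{N-1}(R).$$
By (5),
$$
a_{N+1}(R)=\int_0^\infty G_0^{\,N-|R|}G_R\,e^{-\mu_0t}\,dt\ \ge0\qquad\text{if }N+1-r\le|R|\le N.\tag{7}
$$
Let $\mathrm P(N)$ denote the statement
$$
a_N(A)\le a_N(B)\quad\text{whenever }B\preceq A\text{ and }|A|<N .
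$$
It has the following consequence:
$$
\text{if }\mathrm P(N+1)\text{ holds and }(N,R)\text{ is active, then }(N+1,R)\text{ is active.}\tag{8}
$$
Indeed, with $k=k(R)$, (6) and $\mathrm P(N+1)$ give
$$0\le W_{N+1}(R+k)-W_{N+1}(R)\le W_N(R+k)-W_N(R)=0.$$

### 7.2 Monotonicity of the Marginal Cost

**Proposition 1.** *Under (A) or (B), $\mathrm P(N)$ holds for every $N\ge1$.*

The proof uses three lemmas. For $|R|\le N-r$, let
$$
b_N(R)=Q_{N+1}(R)-Q_N(R)=\frac{Ma_N(R)+\sum_{i\in R}\mu_ia_N(R-i)}{\sigma(R)}.\tag{9}
$$

**Lemma 2.** *Suppose that $\mathrm P(N)$ holds. The following statements hold whenever each argument of $b_N$ has at most $N-r$ elements.*

*(a) $b_N(R+j)\le b_N(R)$.*

*(b) If $\mu_j\le\mu_i$ for all $i\in R$, then $b_N(R+j)\le a_N(R)$. If in addition $h<j$ and $h\notin R$, then $b_N(R+j)\le b_N(R+h)$.*

*(c) $a_{N+1}(R)\le b_N(R)$, with equality if $(N+1,R)$ is passive.*

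*Proof.* See Appendix B. ∎

The other two lemmas concern $s=3$. For $1\notin R$ and $|R|\le N$, define the cost of an extra job on processor 1:
$$
c_N(R)=W_{N+1}(R\cup\{1\})-W_N(R).
$$
By (6) and the definition of an active state,
$$
a_{N+1}(R)\le c_N(R),\quad\text{with equality if }(N+1,R)\text{ is active},\tag{10}
$$
and, for $|R|<N$,
$$
a_{N+1}(R\cup\{1\})\le c_N(R),\quad\text{with equality if }(N,R)\text{ is active}.\tag{11}
$$

**Lemma 3.** *Let $s=3$ and $N\ge1$, and suppose that $\mathrm P(N')$ holds for all $N'\le N$. Then*

*(a) $c_N(2)\le c_{N-1}(\emptyset)$;*

*(b) $c_N(3)\le c_N(2)$.*

*Proof.* See Appendix C. ∎

**Lemma 4.** *Let $s=3$ and $N\ge2$, and suppose that $\mathrm P(N')$ holds for all $N'\le N$. If $(N,23)$ is passive, then*

*(a) $c_N(23)\le c_{N-1}(3)$;*

*(b) $a_{N+1}(23)\le a_N(3)$.*

*Proof.* See Appendix D. ∎

Lemma 4(a) is the inequality violated in the second example of Section 5, so its passivity assumption cannot be dropped.

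**Proof of Proposition 1.** The statement $\mathrm P(1)$ is trivial. Assume $\mathrm P(N')$ for all $N'\le N$. It suffices to prove
$$
a_{N+1}(A)\le a_{N+1}(B)\tag{12}
$$
when $A$ is obtained from $B$ by one elementary move and $|A|\le N$.

Under (B), a shift $h\to h+1$ with $h\ge2$ gives equality by symmetry. So only insertions and the shift $1\to2$ need to be considered. Condition (B) includes $s\le2$. For $s=3$, the moves are the insertions and the four shifts
$$
1\to2,\qquad 2\to3,\qquad 12\to13,\qquad 13\to23,
$$
each written as $B\to A$. We distinguish four cases.

*Case 1: $|B|\ge N+1-r$.* Both sides of (12) are given by (7). An insertion replaces a factor $G_0$ by $G_1$, and a shift replaces $G_h$ by $G_{h+1}$. Neither increases the integral.

*Case 2: $(N+1,B)$ is active.* If $A\subseteq B+k(B)$, then (6) gives
$$
W_{N+1}(A)\le W_{N+1}(B+k(B))=W_{N+1}(B)\quad\text{and}\quad W_N(A)\ge W_N(B),
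$$
and (12) follows. The inclusion holds for every insertion, for every shift of processor 1 to processor 2, and for $12\to13$.

The only remaining move is $B=\{2\}$, $A=\{3\}$ with $s=3$. By (10) and Lemma 3(b),
$$
a_{N+1}(3)\le c_N(3)\le c_N(2)=a_{N+1}(2).
$$

*Case 3: $(N+1,B)$ is passive and $|A|\le N-r$.* Lemma 2(c) gives $a_{N+1}(B)=b_N(B)$ and $a_{N+1}(A)\le b_N(A)$. For an insertion, $b_N(A)\le b_N(B)$ by Lemma 2(a). For a shift, the same inequality follows from Lemma 2(b), except when $s=3$, $B=\{1,3\}$ and $A=\{2,3\}$.

Consider this last move. If $(N,23)$ is active, then $W_N(23)=W_N(123)$ and $3\le N-r$. By (6) and Lemma 2(c),(a),
$$
a_{N+1}(23)\le a_{N+1}(123)\le b_N(123)\le b_N(13).
$$
Now suppose that $(N,23)$ is passive. By Lemma 2(c),
$$
(M+\mu_2+\mu_3)\,a_{N+1}(23)\le Ma_N(23)+\mu_2a_N(3)+\mu_3a_N(2).
$$
Add $\mu_1-\mu_2\ge0$ times the inequality of Lemma 4(b), and then apply $\mathrm P(N)$:
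$$
\begin{aligned}
\sigma(13)\,a_{N+1}(23)&\le Ma_N(23)+\mu_1a_N(3)+\mu_3a_N(2)\\
&\le Ma_N(13)+\mu_1a_N(3)+\mu_3a_N(1)=\sigma(13)\,b_N(13).
\end{aligned}
$$
In both situations, $a_{N+1}(23)\le b_N(13)=a_{N+1}(13)$.

*Case 4: $(N+1,B)$ is passive, $|B|=N-r$ and $A=B\cup\{1\}$.* No job waits in $(N+1,A)$ or in $(N,A)$. These states have $r$ and $r-1$ busy fast processors, respectively. Subtracting their waiting equations gives
$$
\sigma(A)\,a_{N+1}(A)=(M-\mu_0)\,a_N(A)+\sum_{i\in A}\mu_ia_N(A-i),
$$
where the first term on the right is absent if $r=1$. By $\mathrm P(N)$, the right side is at most
$$
(M-\mu_0+\mu_1)\,a_N(B)+\sum_{i\in B}\mu_ia_N(B-i)\le\sigma(B)\,b_N(B).
$$
Here we used $\mu_1\le\mu_0$ and $a_N(B)\ge0$, which follows from (7). We also have $a_{N+1}(A)\ge0$ by (7), and $\sigma(A)\ge\sigma(B)$. Hence $a_{N+1}(A)\le b_N(B)=a_{N+1}(B)$, by Lemma 2(c).

These cases are exhaustive, because $|A|\le|B|+1$ with equality only for an insertion. This proves $\mathrm P(N+1)$. ∎

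### 7.3 Proofs of Theorems 1 and 2

**Proof of Theorem 2.** For $N\ge m$, let $\delta_N=W_N(L)-W_N(\emptyset)\ge0$. Suppose that $\delta_{N+1}>0$. Starting from $(N+1,\emptyset)$ and making optimal assignments, we reach a passive state $(N+1,A)$ with $A\ne L$. By (4) and (6),
$$
W_{N+1}(\emptyset)=Q_{N+1}(A)\ge W_N(\emptyset)+\frac1{\Lambda-\mu_s},\qquad
W_{N+1}(L)\le W_N(L)+\frac1\Lambda .
$$
So $\delta_{N+1}>0$ implies $\delta_{N+1}\le\delta_N-\mu_s/\Lambda^2$.

Since $\delta_m\le W_m(L)\le m/\mu_s$, the bound on $N^*$ follows. The same implication shows that $\delta_N=0$ for all $N\ge N^*$. For such $N$, (6) shows that $W_N(R)$ does not depend on $R$. Hence every $(N,R)$ with $R\neq L$ is active, and (4) gives $W_{N+1}(L)=W_N(L)+1/\Lambda$. ∎

**Proof of Theorem 1.** Fix $R\ne L$. By Proposition 1 and (8), the set of $N$ for which $(N,R)$ is active is closed upward. It is nonempty by Theorem 2. Therefore $(N,R)$ is active exactly when the number of waiting jobs is at least the threshold $\lambda(R)$ in (3).

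Consider the threshold-type policy with these thresholds. When a fast processor is idle and a job waits, it attains the minimum in (1) by Lemma 1(c). It also attains the minimum in active states, where it assigns a job to $k(R)$, and in passive states, where it waits. Hence it is optimal. ∎

## Appendix A: Proof of Lemma 1

We prove each part by induction on $2n+|S|$, using the earlier parts.

(a) Suppose that it is optimal in $(n,S+j)$ to assign a job to $i$. By induction and (1),
$$V(n,S+j)=V(n-1,S+j+i)\ge V(n-1,S+i)\ge V(n,S).$$
Suppose instead that waiting is optimal. By induction and (2),
$$
(\mu(S)+\mu_j)V(n,S+j)\ge1+\sum_{i\in S}\mu_iV(n,S-i)+\mu_jV(n,S)\ge(\mu(S)+\mu_j)V(n,S).
$$

(b) Assume $h\ne j$. Suppose that it is optimal in $(n,S+j)$ to assign a job to $i$. If $i=h$, then
$$V(n,S+j)=V(n-1,S+h+j)\ge V(n,S+h).$$
If $i\ne h$, then by induction,
$$V(n,S+j)=V(n-1,S+i+j)\ge V(n-1,S+i+h)\ge V(n,S+h).$$
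Suppose instead that waiting is optimal. To the waiting equation for $(n,S+j)$, add $\mu_h-\mu_j$ times the inequality $V(n,S+j)\ge V(n,S)$. By induction and (2),
$$
(\mu(S)+\mu_h)V(n,S+j)\ge1+\sum_{i\in S}\mu_iV(n,S-i+h)+\mu_hV(n,S)\ge(\mu(S)+\mu_h)V(n,S+h).
$$

(c) By (1), it suffices to show that $V(n,S)\ge V(n-1,S+h)$. If some assignment is optimal in $(n,S)$, this follows from (b). If waiting is optimal, then $S\neq\emptyset$, and
$$
\mu(S)V(n,S)=1+\sum_{i\in S}\mu_iV(n-1,S-i+h)\ge\mu(S)V(n-1,S+h).
$$
The equality uses the induction hypothesis. The inequality is (2) at $(n-1,S+h)$, after dropping the term for $h$, which is nonnegative by (a). ∎

## Appendix B: Proof of Lemma 2

(a) By $\mathrm P(N)$, we have $a_N(R-i)\ge a_N(R)$ for $i\in R$. So (9) gives $a_N(R)\le b_N(R)$. Using $\mathrm P(N)$ again,
$$
\begin{aligned}
\sigma(R+j)\,b_N(R+j)&=Ma_N(R+j)+\sum_{i\in R}\mu_ia_N(R+j-i)+\mu_ja_N(R)\\
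&\le\sigma(R)\,b_N(R)+\mu_jb_N(R)=\sigma(R+j)\,b_N(R).
\end{aligned}
$$

(b) For $i\in R$, we have $a_N(R+j-i)\le a_N(R)$. This follows from $\mathrm P(N)$ if $i<j$. If $i>j$, then $\mu_i=\mu_j$, and equality holds by symmetry. Also, $a_N(R+j)\le a_N(R)$. So $b_N(R+j)$ is an average of numbers that are at most $a_N(R)$, which proves the first claim.

For the second claim, write $\sigma(R+h)=\sigma(R+j)+(\mu_h-\mu_j)$. By the first claim and $\mathrm P(N)$,
$$
\begin{aligned}
\sigma(R+h)\,b_N(R+j)&\le Ma_N(R+j)+\sum_{i\in R}\mu_ia_N(R+j-i)+\mu_ha_N(R)\\
&\le Ma_N(R+h)+\sum_{i\in R}\mu_ia_N(R+h-i)+\mu_ha_N(R)\\
&=\sigma(R+h)\,b_N(R+h).
\end{aligned}
$$

(c) Starting from $(N,R)$, make optimal assignments until a passive state $(N,R')$ is reached. Then $R\subseteq R'$, $|R'|\le N-r$ and $W_N(R)=Q_N(R')$. By (6),
$$W_{N+1}(R)\le W_{N+1}(R')\le Q_{N+1}(R').$$
Hence $a_{N+1}(R)\le b_N(R')\le b_N(R)$, by (a).

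If $(N+1,R)$ is passive, then also $a_{N+1}(R)=Q_{N+1}(R)-W_N(R)\ge b_N(R)$. ∎

## Appendix C: Proof of Lemma 3

We first record three facts about $c_N(R)$, where $1\notin R$. By (5),
$$
c_N(R)=\int_0^\infty G_0^{\,N-|R|}G_R\,e^{-\mu_1t}\,dt\qquad\text{if }N-r\le|R|\le N.\tag{13}
$$
For $|R|\le N-r$, equation (4) gives
$$
(\sigma(R)+\mu_1)\,Q_{N+1}(R\cup\{1\})-\sigma(R)\,Q_N(R)-\mu_1W_N(R)=Mc_{N-1}(R)+\sum_{i\in R}\mu_ic_{N-1}(R-i).
$$
Recall that $W\le Q$, with equality in passive states. If $(N,R)$ is passive, we obtain
$$
(\sigma(R)+\mu_1)\,c_N(R)\le Mc_{N-1}(R)+\sum_{i\in R}\mu_ic_{N-1}(R-i).\tag{14}
$$
If $(N+1,R\cup\{1\})$ is passive, we obtain
$$
(\sigma(R)+\mu_1)\,c_N(R)\ge Mc_{N-1}(R)+\sum_{i\in R}\mu_ic_{N-1}(R-i).\tag{15}
$$

We now use induction on $N$. For $N\le r+1$, both parts follow from (13) and $G_3\le G_2\le1$. Let $N\ge r+2$.

(a) If $(N,2)$ is active, then (11) and Lemma 2(c),(b) give
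$$
c_N(2)=a_{N+1}(12)\le b_N(12)\le a_N(1)\le c_{N-1}(\emptyset).
$$
Suppose that $(N,2)$ is passive. Then $(N,1)$ is passive too. Otherwise $W_N(1)=W_N(12)$, and $\{1\}\preceq\{2\}\preceq\{1,2\}$ would force $W_N(2)=W_N(12)$.

Apply (14) at $(N,2)$, the induction hypothesis, and (15) at $(N-1,\emptyset)$:
$$
\begin{aligned}
(M+\mu_1+\mu_2)\,c_N(2)&\le Mc_{N-1}(2)+\mu_2c_{N-1}(\emptyset)\\
&\le Mc_{N-2}(\emptyset)+\mu_2c_{N-1}(\emptyset)\\
&\le(M+\mu_1+\mu_2)\,c_{N-1}(\emptyset).
\end{aligned}
$$

(b) If $(N+1,12)$ is active, then $W_{N+1}(12)=W_{N+1}(123)\ge W_{N+1}(13)$. Together with $W_N(2)\le W_N(3)$, this gives the claim.

Assume from now on that $(N+1,12)$ is passive. If $(N,3)$ is active, then (11) and Lemma 2(c),(b) give
$$
c_N(3)=a_{N+1}(13)\le b_N(13)\le b_N(12)=a_{N+1}(12)\le c_N(2).
$$
Suppose that $(N,3)$ is passive. Apply (14) at $(N,3)$, the induction hypothesis, (15) at $(N,2)$, and part (a), in this order:
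$$
\begin{aligned}
(M+\mu_1+\mu_3)\,c_N(3)&\le Mc_{N-1}(3)+\mu_3c_{N-1}(\emptyset)\\
&\le Mc_{N-1}(2)+\mu_3c_{N-1}(\emptyset)\\
&\le(M+\mu_1+\mu_2)\,c_N(2)-(\mu_2-\mu_3)\,c_{N-1}(\emptyset)\\
&\le(M+\mu_1+\mu_3)\,c_N(2).\qquad∎
\end{aligned}
$$

## Appendix D: Proof of Lemma 4

We use induction on $N$. If $N\ge3$, then $(N-1,23)$ is passive, by $\mathrm P(N)$ and (8). So the induction hypothesis applies at $N-1$.

(a) For $N\le r+2$, the claim follows from (13) and $G_2\le1$. Let $N\ge r+3$. The state $(N,13)$ is passive. Otherwise $W_N(13)=W_N(123)$, and $\{1,3\}\preceq\{2,3\}\preceq\{1,2,3\}$ would make $(N,23)$ active.

Apply (14) at $(N,23)$, then the induction hypothesis and Lemma 3(a) at $N-1$, and finally (15) at $(N-1,3)$:
$$
\begin{aligned}
(M+\mu_1+\mu_2+\mu_3)\,c_N(23)&\le Mc_{N-1}(23)+\mu_3c_{N-1}(2)+\mu_2c_{N-1}(3)\\
&\le Mc_{N-2}(3)+\mu_3c_{N-2}(\emptyset)+\mu_2c_{N-1}(3)\\
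&\le(M+\mu_1+\mu_2+\mu_3)\,c_{N-1}(3).
\end{aligned}
$$

(b) For $N\le r+1$, the claim follows from (7) and $G_2\le1$. Let $N\ge r+2$. If $(N,3)$ is active, then (10) and part (a) give
$$
a_{N+1}(23)\le c_N(23)\le c_{N-1}(3)=a_N(3).
$$
Suppose that $(N,3)$ is passive. Lemma 2(c),(b), applied at $N-1$, gives
$$a_N(3)=b_{N-1}(3)\qquad\text{and}\qquad a_N(2)\le b_{N-1}(2)\le a_{N-1}(\emptyset).$$
By Lemma 2(c) at $N$ and the induction hypothesis,
$$
\begin{aligned}
(M+\mu_2+\mu_3)\,a_{N+1}(23)&\le Ma_N(23)+\mu_3a_N(2)+\mu_2a_N(3)\\
&\le Ma_{N-1}(3)+\mu_3a_{N-1}(\emptyset)+\mu_2a_N(3)\\
&=(M+\mu_3)\,b_{N-1}(3)+\mu_2a_N(3)\\
&=(M+\mu_2+\mu_3)\,a_N(3).\qquad∎
\end{aligned}
$$
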